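\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ki}{\mathfrak{i}}
\newcommand{\kj}{\mathfrak{j}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\lt}{\leadsto}
\renewcommand{\phi}{\varphi}

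\title[Incompressibility of orthogonal Grassmannians]{A criterion for the incompressibility of orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_d$ be the Grassmannian of totally isotropic $d$-planes of a nondegenerate quadratic form $\phi$, where $d<(\dim\phi)/2$. Mathews, for $d=2$, and Karpenko, for all $d$, proved that $X_d$ is $2$-incompressible under one hypothesis on Witt indices and one on the degrees of closed points. We replace the second hypothesis by the exact condition: no shift of the upper motive of $X_d$ is a summand of the motive of $X_{d-1}$. For $d=2$ we compute the canonical $2$-dimension from the higher Witt indices and the motive of the quadric. In even dimension and characteristic not $2$, we show that $X_2$ is incompressible if and only if $\phi$ is anisotropic and its first two higher Witt indices are $1$. The proofs use cycles modulo numerical equivalence and Vishik's excellent connections.
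\end{abstract}
\maketitle

\section{Preliminaries}

This section fixes our conventions on canonical dimension, higher Witt indices and motives. The results are stated in Section~\ref{intro}.

\begin{dfn}
Let $X$ be a smooth projective variety over a field $F$. Its \emph{canonical dimension} $\cdim(X)$ is the least dimension of a closed subvariety $Y\subset X$ with an $F(X)$-point. Its \emph{canonical $2$-dimension} $\cdim_2(X)$ is the least dimension of a closed subvariety $Y\subset X$ such that $Y_{F(X)}$ has a closed point of odd degree. We call $X$ \emph{incompressible} if $\cdim(X)=\dim X$, and \emph{$2$-incompressible} if $\cdim_2(X)=\dim X$.
\end{dfn}

We have $\cdim_2(X)\le\cdim(X)$. Both numbers depend only on the class of \emph{splitting fields} of $X$, the extensions of $F$ over which $X$ has a rational point \cite{KM06}.

Throughout, $\phi$ is a nondegenerate quadratic form, in the sense of \cite{EKM08}, on an $F$-vector space $V$ of dimension $N\ge3$. The characteristic is arbitrary unless we restrict it. For $0\le d<N/2$, the variety $X_d$ of totally isotropic $d$-dimensional subspaces of $V$ is smooth, projective and geometrically integral, and
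$$\dim X_d=\sum_{j\in\Sigma_d}j,\qquad\text{where}\quad\Sigma_d:=\{N-2d,\ldots,N-d-1\}.$$
We write $E_d$ for its tautological bundle. Thus $X_0=\Spec F$, and $Q:=X_1$ is the projective quadric of $\phi$, of dimension $D:=N-2$.

\begin{dfn}
The Witt indices $\ki_0(\phi_K)$, for all extensions $K/F$, are the \emph{absolute higher Witt indices} $\kj_0<\kj_1<\cdots$ of $\phi$. For $k\geq1$, the differences $\ki_k=\ki_k(\phi):=\kj_k-\kj_{k-1}$ are its \emph{relative higher Witt indices}.
\end{dfn}

The index $\kj_k$ is attained over the field $F_k$ of the generic splitting tower. Here $F_0=F$ and $F_{k+1}=F_k(\phi_k)$, where $\phi_k$ is the anisotropic part of $\phi_{F_k}$. The Witt index does not change under purely transcendental extensions or, by Springer's theorem, under extensions of odd degree. Since $X_d$ is rational as soon as it has a rational point, $\ki_0(\phi_{F(X_d)})$ is the least $\kj_k$ with $\kj_k\ge d$.

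We write $\Ch:=\CH/2$ and use Chow motives $M(X)$ with coefficients in $\F_2$. The Tate motives are denoted $T(i)$. A motive \emph{contains} $T(i)$ if $T(i)$ is a summand of it over an algebraic closure. The \emph{multiplicity} of a correspondence $\delta\in\Ch_{\dim X}(X\times X)$ is defined by $\pr_{1*}\delta=\mult(\delta)[X]$.

Motives of projective homogeneous varieties satisfy the Krull--Schmidt principle, and every endomorphism of such a motive has a power that is a projector \cite[\S2]{K13}. The \emph{upper motive} $U(X)$ is the indecomposable summand of $M(X)$ whose projector has multiplicity $1$, or equivalently the one that contains $T(0)$. These facts have the following standard consequence for projective homogeneous $X$ and $Y$:
\begin{equation}\label{summand}
\parbox{0.85\textwidth}{$U(X)(i)$ is a summand of $M(Y)$ if and only if there are morphisms $\alpha:M(X)(i)\to M(Y)$ and $\beta:M(Y)\to M(X)(i)$ with $\mult(\beta\circ\alpha)=1$.}
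\end{equation}

\section{Introduction}\label{intro}

For anisotropic $\phi$, Karpenko and Merkurjev \cite{KM03}, \cite[\S90]{EKM08} proved that
\begin{equation}\label{KM}
\cdim_2(Q)=\cdim(Q)=N-1-\ki_1 .
\end{equation}
The canonical $2$-dimension of the maximal Grassmannian is given by Vishik's $J$-invariant \cite{V05}, \cite[\S90]{EKM08}. The first result between these two ends is due to Mathews \cite{M09}: if $N$ is odd, $\deg\CH(X_2)=4\Z$ and $\ki_2=1$, then $X_2$ is $2$-incompressible. He conjectured an extension to all ranks, which was proved in \cite{K11}.

\begin{theorem}[Karpenko]\label{karp}
If $\ki_0(\phi_{F(X_d)})=d$ and every closed point of $X_d$ has degree divisible by $2^d$, then $X_d$ is $2$-incompressible.
\end{theorem}

The first hypothesis is necessary. The second is not (Proposition~\ref{ex1}). Our main theorem says what should take its place.

\begin{theorem}\label{main}
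Let $1\le d<N/2$. The variety $X_d$ is $2$-incompressible if and only if
\begin{enumerate}
\item[(a)] $\ki_0(\phi_{F(X_d)})=d$, and
\item[(b)] no shift of $U(X_d)$ is a direct summand of $M(X_{d-1})$.
\end{enumerate}
\end{theorem}

For $d=1$, condition (b) says that $\phi$ is anisotropic. For $d=2$ it is a condition on the motive of the quadric, and we can be explicit.

\begin{theorem}\label{rank2}
Let $N\ge5$.
\begin{enumerate}
\item The variety $X_2$ is $2$-incompressible if and only if $\phi$ is anisotropic, $\ki_1=\ki_2=1$, and $U(Q)$ contains $T(1)$.
\item If $N$ is even and $\chr F\ne2$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $X_2$ is $2$-incompressible;
\item[(ii)] $X_2$ is incompressible;
\item[(iii)] $\phi$ is anisotropic and $\ki_1=\ki_2=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In even dimension, then, the hypothesis on degrees can be dropped altogether. Among the ranks $2\le d<N/2$ this happens in no other case: if $N$ is odd or $d\ge3$, there are anisotropic forms with $\ki_1=\cdots=\ki_d=1$ and $X_d$ compressible (Proposition~\ref{ex2}).

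We also determine $\cdim_2(X_2)$ when it is not maximal. If $\kj_0\ge2$, it is $0$. If $\kj_0=1$, or if $\kj_0=0$ and $\ki_1\ge2$, then $X_2$ has the same splitting fields as the quadric of $\phi_0$, and \eqref{KM} applies. If $\phi$ is hyperbolic over $F(X_2)$, then $X_2$ has the same splitting fields as the maximal Grassmannian, and the $J$-invariant gives the answer. The next theorem covers all other forms.

\begin{theorem}\label{values}
Let $N\ge5$. Suppose that $\phi$ is anisotropic, that $\ki_1=1$, and that $\phi$ is not hyperbolic over $F(X_2)$.
\begin{enumerate}
\item We have
$$\cdim_2(X_2)=\begin{cases}2N-5-2\ki_2&\text{if $U(Q)$ contains $T(1)$,}\\ N-3-\ki_2&\text{otherwise.}\end{cases}$$
\item If $\chr F\ne2$ and the second case occurs, then $N-2-\ki_2$ is divisible by the least power of $2$ greater than $\ki_2$.
\item Every pair $(N,\ki_2)$ with $2\ki_2+2<N$ that satisfies this divisibility is realized by a form in the second case.
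\end{enumerate}
\end{theorem}

Two earlier results lie close to these. Karpenko \cite{K12} showed that if the maximal Grassmannian is $2$-incompressible, then all the motives $M(X_d)$ are indecomposable. More recently, Lavrenov, Sechin and Zhykhovich \cite{LSZ26} attached to each $X_d$, in characteristic not $2$, an \emph{intermediate $J$-invariant}. It is built from a quotient of the Chow ring in which the larger Grassmannians are killed. It records the shifts of $U(X_d)$ in $M(X_d)$, and so it also detects $2$-incompressibility. The set $J_d$ of Section~\ref{cycles} is an invariant of this kind, and we claim no novelty for that section. We prove its results in order to have them in every characteristic and in the form we need.

Our contribution is to move the question from $X_d$ to $X_{d-1}$. In rank $2$ this brings us to the quadric, where we can compare Vishik's excellent connections \cite{V11} over two different fields. That a summand of $M(Q)$ beginning with $T(1)$ forces $\cdim_2(X_2)$ to be small also follows from \cite{V04,K13}; the point is the converse.

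Two questions are left open. We do not know whether, for odd $N$, an incompressible $X_2$ must be $2$-incompressible. We also do not treat Theorems~\ref{rank2}(2) and~\ref{values}(2) in characteristic $2$.

\section{Higher Witt indices}

We show here that certain higher Witt indices force $T(0)$ and $T(1)$ into the same summand of $M(Q)$.

Suppose that $\phi_K\simeq d\HH\perp\theta$ with $\theta$ anisotropic and $2d<N$. Let $Q_\theta$ be the quadric of $\theta$, which is empty if $\dim\theta=1$. Rost's decomposition \cite{EKM08,V04} reads
\begin{equation}\label{rost}
M(Q_K)\simeq\bigoplus_{u=0}^{d-1}\big(T(u)\oplus T(D-u)\big)\;\oplus\;M(Q_\theta)(d).
\end{equation}

Over an algebraic closure, $M(Q)$ is the sum of the motives $T(u)$ and $T(D-u)$ for $0\le u<[N/2]$. When $N$ is even, one of the two copies of $T(D/2)$ is counted in each family. Two of these Tate motives are \emph{connected} if every summand of $M(Q)$ that contains one contains the other.

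Cut $\{0,\ldots,[N/2]-1\}$ into consecutive \emph{blocks} by the following rule. The block starting at $x$ has length $m$, where
$$N-2x=2^r+m,\qquad 0<m\le2^r.$$
It is symmetric under $u\mapsto N-1-2^r-u$. The next statement is \cite[Thm.~1.3]{V11}, with the connections of an excellent form written out. It is proved there with integral coefficients, which makes no difference by \cite{H10}.

\begin{theorem}[Vishik]\label{exc}
Let $\chr F\ne2$ and let $\phi$ be anisotropic. If $u$ and $v$ lie in one block and $u+v=N-1-2^r$, with $r$ as above, then $T(u)$ and $T(D-v)$ are connected.
\end{theorem}

\begin{proposition}\label{parity}
Let $\chr F\ne2$, and let $q\ge2$ be a power of $2$. Suppose that $\phi$ is anisotropic, that $N\equiv2\pmod q$, and that $d:=1+q/2$ is an absolute higher Witt index of $\phi$ with $d<N/2$. Then every summand of $M(Q)$ that contains $T(1)$ contains $T(0)$ or $T(D)$.
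\end{proposition}

\begin{proof}
Write $N=2n$ and let $\cM$ be a summand of $M(Q)$. For $0\le u<n$, let $w_u\in\{0,1,2\}$ be the number of Tate summands of $\cM$, over an algebraic closure, that are isomorphic to $T(u)$ or $T(D-u)$. Define
$$\chi(u):=\begin{cases}1&\text{if }u\equiv0\pmod q,\\-1&\text{if }u\equiv1\pmod q,\\0&\text{otherwise,}\end{cases}\qquad\qquad S(x):=\sum_{u=x}^{n-1}\chi(u)w_u\in\Z .$$
Since $S(0)-S(d)=w_0-w_1$, it is enough to prove that $S(0)=S(d)$.

Choose $K$ with $\phi_K\simeq d\HH\perp\theta$ and $\theta$ anisotropic. By \eqref{rost} and the Krull--Schmidt principle, $\cM_K$ is the sum of $\cM'(d)$, for a summand $\cM'$ of $M(Q_\theta)$, and some of the Tate motives displayed in \eqref{rost}. We may therefore apply Theorem~\ref{exc} both to $(\phi,\cM)$ and to $(\theta,\cM')$. The conclusion is the same for the two starting points $x_0=0$ and $x_0=d$: if $\{x_0,\ldots,n-1\}$ is cut into blocks by the rule above, then $w_u=w_v$ whenever $u,v$ lie in one block and $u+v=N-1-2^r$.

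Consider a block starting at $x$ with $N-2x>q$. Then $q$ divides $2^r$, so $u+v\equiv1\pmod q$ and $\chi(u)=-\chi(v)$. Hence the block contributes $0$ to $S(x_0)$. The next block starts at $x'=x+m$, and
$$N-2x'=2^{r+1}-(N-2x)\equiv-(N-2x)\pmod{2q}.$$
Removing such blocks one after another, we obtain $S(x_0)=S(n-e/2)$, where $e$ is the unique integer with $0\le e\le q$ and $e\equiv\pm(N-2x_0)\pmod{2q}$.

Write $N-2=\mu q$, so that $n-1=\mu q/2$ and $N-2d=(\mu-1)q$.

Suppose that $\mu$ is even. Then $e=2$ for $x_0=0$, and $e=q$ for $x_0=d$. Here $n-1\equiv0\pmod q$, and $n-1$ is the only one of the last $q/2$ indices at which $\chi$ is nonzero. So $S(0)=w_{n-1}=S(d)$.

Suppose that $\mu$ is odd. Then $e=q-2$ for $x_0=0$, and $e=0$ for $x_0=d$. The last $q/2-1$ indices have residues $2,\ldots,q/2$ modulo $q$, and $\chi$ vanishes on them. So $S(0)=0=S(d)$.
\end{proof}

\section{Cycles and multiplicities}\label{cycles}

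In this section $d=\kj_k$ is an absolute higher Witt index of $\phi$ with $1\le d<N/2$. We put $X:=X_d$ and $\Sigma:=\Sigma_d$, and we fix $K/F$ with $\ki_0(\phi_K)=d$. We describe the cycles on $X$ and $X\times X$ up to numerical equivalence over $K$. The arguments adapt those for the maximal Grassmannian in \cite{V05} and \cite[Ch.~XVI]{EKM08}. The classes $z_j$ below come from \cite{V09}, and numerical equivalence modulo $2$ is studied systematically in \cite{V22}. See also \cite{K11} and \cite[\S8]{LSZ26}.

For a smooth projective $K$-variety $Y$, let $\Num(Y)$ be the quotient of $\Ch(Y)$ by the kernel of the pairing $(\alpha,\beta)\mapsto\deg(\alpha\beta)\in\F_2$. It is a graded ring. By the projection formula, pull-backs, push-forwards and correspondences act on these rings. If $Y$ has no closed point of odd degree, then $\Num(Y\times Y')=0$ for every $Y'$.

Suppose that $\phi\simeq\HH\perp\phi'$, and let $X'_e$ be the Grassmannians of $\phi'$. By \cite{K00,CGM05},
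$$M(X_d)\simeq M(X'_{d-1})\oplus M(X'_d)(d)\oplus M(X'_{d-1})(N-d-1),$$
where $X'_d$ may be empty. Apply this repeatedly over $K$. By Springer's theorem, the varieties in the middle terms have no closed points of odd degree. Hence
$$A:=\Num(X_K)$$
has dimension $2^d$, and $\Num(X_K\times Y)=A\otimes\Num(Y)$ for every $Y$.

In the same way, \eqref{rost} shows that $\Num(Q_K)$ has dimension $2d$ and satisfies the K\"unneth formula. Let $h$ be the hyperplane class and $l_u$ the class of a $u$-dimensional linear subspace of $Q_K$. The classes $h^u$ and $l_u$ for $0\le u<d$ form a basis, in which $h^u$ and $l_u$ are dual to each other. We have $hl_u=l_{u-1}$, with $l_{-1}=0$, and $h^u=0$ for $u\ge d$.

Let $P:=\PP(E_d)$, with projections $\pi:P\to X$ and $f:P\to Q$, and put $\iota:=\pi_*f^*$. In $A$ we have
\begin{equation}\label{iota}
\iota(h^{d-1})=1,\qquad\iota(h^u)=0\quad\text{for }u\ne d-1.
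\end{equation}
For $j\in\Sigma$, the class $z_j:=\iota(l_{N-d-1-j})$ has codimension $j$. For $I\subset\Sigma$ we put $z_I:=\prod_{j\in I}z_j$.

\begin{lemma}\label{basis}
The classes $z_I$ form a basis of $A$, and $z_\Sigma$ is the class of a rational point.
\end{lemma}

\begin{proof}
We use induction on $d$, starting from the trivial case $d=0$. Choose a hyperbolic pair $v,v'$ in $V_K$, and let $\phi'$ be the form on its orthogonal complement $V'$. Primes will refer to $\phi'$ and the rank $d-1$. Put $j_1:=N-d-1$, so that $\Sigma'=\Sigma\setminus\{j_1\}$. The embedding $\epsilon:X'\to X_K$ given by $U'\mapsto Kv\oplus U'$ satisfies
\begin{equation}\label{eps}
\epsilon_*(1)=z_{j_1},\qquad\epsilon^*z_{j_1}=0,\qquad\epsilon^*z_j=z'_j\quad(j\in\Sigma').
\end{equation}
The first two formulas follow on representing $l_0$ by $v$ and by $v'$ respectively. For the third, put $u:=j_1-j\geq1$ and represent $l_u$ by $\PP(Kv'\oplus W')$, where $W'\subset V'$ is totally isotropic of dimension $u$. A subspace $Kv\oplus U'$ is orthogonal to $v$, so it meets $Kv'\oplus W'$ in $U'\cap W'$. Thus the scheme-theoretic preimage of $\PP(Kv'\oplus W')$ in $P|_{X'}$ is $f'^{-1}\PP(W')$. This is smooth of the expected codimension $D-u$, and its class pushes forward to $\iota'(l'_{u-1})=z'_j$.

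Now suppose that $\sum_{I\subset\Sigma'}(c_I+c'_Iz_{j_1})z_I=0$. Applying $\epsilon^*$ shows that all $c_I$ vanish. What remains is $\epsilon_*\big(\sum c'_Iz'_I\big)=0$. Since $\epsilon^*:A\to A'$ is surjective, its adjoint $\epsilon_*$ is injective, so all $c'_I$ vanish as well. The $2^d$ classes $z_I$ are therefore a basis. Finally, $z_\Sigma=\epsilon_*(z'_{\Sigma'})$.
\end{proof}

Let $R\subset A$ and $R_2\subset A\otimes A$ be the images of $\Ch(X)$ and $\Ch(X\times X)$. Degrees of products can be computed over an algebraically closed field. So the coordinates of a cycle defined over $F$, in the bases above, do not depend on the choice of $K$.

\begin{dfn}
We put $J=J_d(\phi):=\{j\in\Sigma: z_j\notin R\}$ and $C:=\Sigma\setminus J$. We also set $J_0(\phi):=\emptyset$.
\end{dfn}

Cycles on $Q\times Q$ give elements of $R_2$. Since $2d-2<D$, the image of any $\rho\in\Ch_D(Q\times Q)$ in $\Num(Q_K\times Q_K)$ has the form
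\begin{equation}\label{rho}
\sum_{u=0}^{d-1}\big(a_u\,h^u\times l_u+b_u\,l_u\times h^u\big),\qquad a_u,b_u\in\F_2.
\end{equation}
Let $0\le u,v<d$ with $u+v\ge d-1$, and put $j:=D-u-v\in\Sigma$. By \eqref{iota},
\begin{equation}\label{transfer}
(\iota\times\iota)\big(\rho\cdot(h^{d-1-u}\times h^{d-1-v})\big)=a_u\,(1\times z_j)+b_v\,(z_j\times1).
\end{equation}
For the diagonal, all $a_u$ and $b_u$ equal $1$. Therefore
$$x_j:=z_j\times1+1\times z_j\in R_2\qquad\text{for every }j\in\Sigma .$$
We put $x_I:=\prod_{j\in I}x_j$.

\begin{proposition}\label{structure}
\mbox{}
\begin{enumerate}
\item The classes $z_I$ with $I\subset C$ form a basis of $R$.
\item The classes $x_I\cdot(z_{I'}\times z_{I''})$ with $I\subset J$ and $I',I''\subset C$ form a basis of $R_2$.
\item We have $\cdim_2(X)=\sum_{j\in J}j$. In particular, $X$ is $2$-incompressible if and only if $J=\Sigma$.
\end{enumerate}
\end{proposition}

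\begin{proof}
The $x_I$, for $I\subset\Sigma$, form a basis of $A\otimes A$ as a module over $1\otimes A$. The $A$-valued pairing $(\xi,\eta)\mapsto\pr_{2*}(\xi\eta)$ on this module is perfect. Its Gram matrix in the basis $x_I$ has entries in $R$. So does the inverse matrix, which is a power of the Gram matrix because $A$ is finite. Since $\pr_{2*}R_2\subset R$, we get
\begin{equation}\label{free}
R_2=\bigoplus_{I\subset\Sigma}x_I\cdot(1\times R).
\end{equation}

(1) Let $\alpha=\sum c_Iz_I\in R$ be homogeneous and nonzero. Substituting $z_j\times1=x_j+1\times z_j$ gives
$$\alpha\times1=\sum_{I'}x_{I'}\cdot(1\times\alpha_{I'}),\qquad\text{where}\quad\alpha_{I'}:=\sum_{I\supset I'}c_Iz_{I\setminus I'}.$$
By \eqref{free}, every $\alpha_{I'}$ lies in $R$. Choose $I_0$ of the largest cardinality with $c_{I_0}\ne0$. For $j\in I_0$, maximality and homogeneity give $\alpha_{I_0\setminus\{j\}}=z_j$. Hence $I_0\subset C$ and $z_{I_0}\in R$. Now subtract $z_{I_0}$ from $\alpha$ and repeat.

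(2) The listed classes lie in $R_2$. They are independent, because their expansions in the basis $z_{I_1}\times z_{I_2}$ have no term in common. Their number is $2^{d+|C|}$, which is $\dim R_2$ by \eqref{free} and (1).

(3) Take $K=F(X)$ and put $c:=\sum_{j\in J}j$. The nonzero class $z_C\in R$ has dimension $c$. So some closed subvariety $Y\subset X$ of dimension $c$ has a nonzero class in $A$. Intersecting $Y_K$ with a suitable cycle gives a zero-cycle of odd degree on $Y_K$. Thus $\cdim_2(X)\le c$.

Conversely, let $Y\subset X$ be a closed subvariety such that $Y_K$ has a closed point of odd degree. The closure of this point in $X\times Y$ gives a correspondence $\delta:X\lt X$ of multiplicity $1$. In other words, $1\times z_\Sigma$ occurs in the image of $\delta$ in $A\otimes A$. The only basis element in (2) that involves either $1\times z_\Sigma$ or $z_J\times z_C$ is $x_J\cdot(1\times z_C)$, and it involves both. So $z_J\times z_C$ also occurs in $\delta$. If $\gamma$ is the element dual to $z_J$ in the dual basis of $A$, then $\delta_*(\gamma)$ is a nonzero class of dimension $c$ supported on $Y_K$. Hence $\dim Y\ge c$.
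\end{proof}

The higher Witt indices restrict $J$ just as they do for the maximal Grassmannian \cite[\S88]{EKM08}.

\begin{proposition}\label{tower}
We have $J_d(\phi)\subset\{N-d-1-\kj_l: 0\le l<k\}$. If $k\ge1$, then $N-d-1-\kj_{k-1}\in J_d(\phi)$.
\end{proposition}

\begin{proof}
Suppose first that $\phi\simeq\HH\perp\phi'$ over $F$. We claim that
\begin{equation}\label{iso}
J_d(\phi)=J_{d-1}(\phi').
\end{equation}
The embedding $\epsilon$ of \eqref{eps} is now defined over $F$, so $z_{j_1}\in R$. Let $j\in\Sigma'$. If $z_j\in R$, then $z'_j=\epsilon^*z_j\in R'$. If $z'_j\in R'$, then $z_jz_{j_1}=\epsilon_*z'_j\in R$, and $z_j\in R$ by Proposition~\ref{structure}(1). This proves \eqref{iso}.

Next we claim that for anisotropic $\phi$,
\begin{equation}\label{step}
J_d(\phi)\subset J_d(\phi_{F(Q)})\cup\{N-d-1\}.
\end{equation}
The right side is defined, because $K(Q)/K$ is purely transcendental. Let $j<N-d-1$, and suppose that $\alpha\in\Ch^j(X_{F(Q)})$ represents $z_j$. Lift $\alpha$ to $\tilde\alpha\in\Ch^j(Q\times X)$. The classes $l_u$ with $u<d$ have codimension greater than $j$. So the image of $\tilde\alpha$ in $\Num(Q_K)\otimes A$ has the form $\sum_{u<d}h^u\times\alpha_u$. For $I\subset\Sigma$ of complementary codimension, both $\deg(\alpha_0z_I)$ and $\deg(\alpha z_I)$ equal the coefficient of $[Q_K]$ in $\pr_{1*}(\tilde\alpha\cdot(1\times z_I))$. Hence $\alpha_0=z_j$. By \eqref{iota}, the $F$-cycle $\pi_*\big(f^*h^{d-1}\cdot(f,\pi)^*\tilde\alpha\big)$ has image
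$$\sum_u\iota(h^{d-1+u})\,\alpha_u=z_j.$$
This proves \eqref{step}.

For $l<k$, apply \eqref{step} to $\phi_l$ in rank $d-\kj_l$. Together with \eqref{iso}, this gives
$$J_d(\phi_{F_l})\subset J_d(\phi_{F_{l+1}})\cup\{N-d-1-\kj_l\}.$$
Since $J_d(\phi_{F_k})=\emptyset$, the first assertion follows. The set $J_d(\phi_{F_{k-1}})$ is not empty, since otherwise $z_\Sigma$ would give a zero-cycle of odd degree on $X_{F_{k-1}}$. It therefore equals $\{N-d-1-\kj_{k-1}\}$, and it is contained in $J_d(\phi)$.
\end{proof}

\section{Proof of the criterion for $2$-incompressibility}

We can now prove Theorem~\ref{main}, which we restate for convenience.

\begin{theorem*}
Let $1\le d<N/2$. The variety $X_d$ is $2$-incompressible if and only if $\ki_0(\phi_{F(X_d)})=d$ and no shift of $U(X_d)$ is a direct summand of $M(X_{d-1})$.
\end{theorem*}

\begin{proof}
Put $X:=X_d$, $Y:=X_{d-1}$ and $K:=F(X)$. Suppose that $\ki_0(\phi_K)>d$. The subspaces contained in a fixed hyperplane of $V$ form a proper closed subset of $X$, and it has a $K$-point. So $X$ is compressible. From now on we assume that $\ki_0(\phi_K)=d$, and we use the notation of Section~\ref{cycles}.

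Let $Z$ be the variety of totally isotropic flags $H\subset U$ of dimensions $d-1$ and $d$. It has projections $p:Z\to Y$ and $s:Z\to X$, and it carries the class $\xi:=c_1(s^*E_d/p^*E_{d-1})$. The morphism $s$ is a projective bundle of relative dimension $d-1$, with hyperplane class $\xi$. For $0\le a<d$, let $\Gamma_a:X\lt Y$ be the correspondence given by $\xi^a$ on $Z$, so that
$$\Gamma_{a*}(g)=p_*(\xi^a\cdot s^*g).$$
The morphism $p$ is a quadric bundle. More precisely, $Z$ is the zero scheme of a section of $\OO(2)$ on $\PP(E_{d-1}^\perp/E_{d-1})$, and $\xi$ is the restriction of $c_1(\OO(-1))$. The class of this divisor vanishes modulo $2$, so
\begin{equation}\label{even}
\Gamma_{a*}(1)=p_*(\xi^a)=0\quad\text{in }\Ch(Y).
\end{equation}

\smallskip
\emph{Suppose that $X$ is $2$-incompressible and that a shift of $U(X)$ is a summand of $M(Y)$.} We derive a contradiction. Choose $\alpha$ and $\beta$ as in \eqref{summand}. Then $\beta_*\alpha_*(z_\Sigma)=z_\Sigma$ in $A$.

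Since $\phi_K$ has Witt index $d$, the generic fiber of $p_K$ has a rational point. The closure of this point has push-forward $[Y_K]$, so $p_*:\Ch(Z_K)\to\Ch(Y_K)$ is surjective by the projection formula. By the projective bundle theorem we can write $\alpha_*(z_\Sigma)=\sum_a\Gamma_{a*}(g_a)$, with homogeneous $g_a\in A$. Hence for some $a$, the homogeneous correspondence
$$\delta:=\beta\circ\Gamma_a\in\Ch(X\times X)$$
sends $g_a$ to the point class $z_\Sigma$.

By Proposition~\ref{structure} we have $J=\Sigma$, and the image of $\delta$ in $A\otimes A$ is a nonzero sum of classes $x_I$. For $I\ne\Sigma$, the class $x_I$ has codimension less than $\dim X$. As a correspondence it strictly raises dimensions, so it cannot produce a point class. The image of $\delta$ is therefore $x_\Sigma$. Since $z_\Sigma\times1$ occurs in $x_\Sigma$, we get $\delta_*(1)=1$. But $\delta_*(1)=0$ by \eqref{even}.

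\smallskip
\emph{Suppose that $X$ is not $2$-incompressible.} By Proposition~\ref{structure}, some $z_j$ is the image of a class $r\in\Ch^j(X)$. Put $u:=N-d-1-j$, so that $z_j=\iota(l_u)$. Let $\alpha:=\Gamma_u$, and let $\beta:Y\lt X$ be the correspondence given by $s^*r$ on $Z$, so that $\beta_*(\gamma)=r\cdot s_*p^*\gamma$. Then $\alpha$ raises dimensions by $d-1-u$, and $\beta$ lowers them by $j-(N-2d)=d-1-u$. By \eqref{summand}, it suffices to show that $\mult(\beta\circ\alpha)=1$.

Let $U_0$ be a $K$-point of $X$. Its image under $\alpha$ is the class of a linear subspace $\Lambda\simeq\PP^{d-1-u}$ in the projective space of hyperplanes of $U_0$, which lies in $Y_K$. By the projection formula,
$$\mult(\beta\circ\alpha)=\deg\big(z_j\cdot s_*p^*[\Lambda]\big)=\deg\big(l_u\cdot f_*\pi^*s_*p^*[\Lambda]\big).$$
The operator $f_*\pi^*s_*p^*$ is given by the push-forward of $[Z\times_XP]$ to $Y\times Q$. The variety $Z\times_XP$ consists of triples $H\subset U\supset L$, where $L$ is an isotropic line. It maps birationally onto
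$$B:=\{(H,L): L\perp H\}\subset Y\times Q,$$
with inverse $U=H+L$ where $L\not\subset H$. Now $B$ is the zero scheme of a section of $E_{d-1}^\vee\boxtimes\OO(1)$. Its fibers over $Y$ are cones over smooth quadrics of dimension $N-2d\ge1$. So $B$ is integral of codimension $d-1$, and $[B]=c_{d-1}(E_{d-1}^\vee\boxtimes\OO(1))$.

On $\Lambda$ there is an exact sequence $0\to E_{d-1}\to U_0\otimes\OO\to\OO(1)\to0$. It gives $c_i(E_{d-1}^\vee)=\xi^i$, where $\xi$ also denotes the hyperplane class of $\Lambda$. Therefore
$$\mult(\beta\circ\alpha)=\deg\Big(([\Lambda]\times l_u)\cdot\sum_{i=0}^{d-1}\xi^i\times h^{d-1-i}\Big)=1,$$
since only the term $i=d-1-u$ contributes.
\end{proof}

\section{Proof of the results in rank $2$}

The following proposition makes the passage from the Grassmannian to the quadric precise, for any value of $\ki_2$.

\begin{proposition}\label{shell}
Let $\phi$ be anisotropic with $\ki_1=1$, and suppose that $d:=\kj_2<N/2$. Then one of the following holds.
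\begin{enumerate}
\item $J_d(\phi)=\{N-d-2,\,N-d-1\}$, and $U(Q)$ contains $T(1)$.
\item $J_d(\phi)=\{N-d-2\}$, and $U(Q)$ does not contain $T(1)$. Moreover, some summand of $M(Q)$ contains $T(1)$ but neither $T(0)$ nor $T(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{tower}, $J=J_d(\phi)$ is one of the two sets shown. Let $\rho\in\Ch_D(Q\times Q)$. Over an algebraic closure, $\rho$ acts on the one-dimensional spaces $\Ch_u$ and $\Ch^u$ of $Q$, for $u<d$, by the scalars $a_u$ and $b_u$ of \eqref{rho}. These scalars do not change when $\rho$ is replaced by a power. If $\rho$ is a projector, its image contains $T(u)$ exactly when $a_u=1$, and $T(D-u)$ exactly when $b_u=1$.

Suppose that $J$ has two elements. Pulling \eqref{transfer} back along the diagonal of $X$ gives $(a_u+b_v)z_j\in R$. So $a_u=b_v$ whenever $j=D-u-v$ lies in $J$. Taking $v=d-1$ and $u=0,1$, we find $a_0=b_{d-1}=a_1$ for every $\rho$. The projector of $U(Q)$ has $a_0=1$, so $U(Q)$ contains $T(1)$.

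Suppose that $J=\{N-d-2\}$. Then $R_2$ contains
$$x_J\cdot(z_C\times z_C)=z_\Sigma\times z_C+z_C\times z_\Sigma .$$
Put $\kappa:=f_*\pi^*$, the transpose of $\iota$. We have $\kappa(z_\Sigma)=l_{d-1}$. The class $\kappa(z_C)$ has dimension $(N-d-2)+(d-1)=D-1$, and
$$\deg\big(\kappa(z_C)\cdot l_1\big)=\deg(z_C\cdot z_{N-d-2})=\deg z_\Sigma=1.$$
So $\kappa(z_C)=h$. Applying $\kappa\times\kappa$ and multiplying by $1\times h^{d-2}$, we obtain $\rho\in\Ch_D(Q\times Q)$ with image
$$l_{d-1}\times h^{d-1}+h\times l_1 .$$
It has $a_1=1$ and $a_0=b_0=0$. A power of $\rho$ is a projector, and its image contains $T(1)$ but neither $T(0)$ nor $T(D)$. The complementary summand contains $T(0)$ but not $T(1)$, and $U(Q)$ is a summand of it.
\end{proof}

We also need Karpenko's theorem on the first Witt index \cite{K03}, \cite[\S79]{EKM08}. In characteristic not $2$, if $\psi$ is anisotropic and $\ki_1(\psi)=i$, then $\dim\psi-i$ is divisible by the least power of $2$ that is at least $i$. It is known, and explained in the same references, that every $i<\dim\psi$ allowed by this condition occurs over a suitable field.

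\begin{proof}[Proof of Theorem~\ref{values}]
The hypotheses say that $d:=\kj_2=1+\ki_2$ is less than $N/2$. The varieties $X_2$ and $X_d$ have the same splitting fields. So (1) follows from Propositions~\ref{structure}(3) and~\ref{shell}.

For (2), apply Karpenko's theorem to $\phi_1$, which has dimension $N-2$ and first Witt index $\ki_2$. This gives the claim unless $\ki_2$ is a power of $2$. In that case put $q:=2\ki_2$. We know that $q/2$ divides $N-2-\ki_2$. If $q$ did not divide it, we would have $N\equiv2\pmod q$ and $d=1+q/2$. The summand in Proposition~\ref{shell}(2) would then contradict Proposition~\ref{parity}.

For (3), let $(N,i)$ be such a pair. There is an anisotropic form $\psi$ of dimension $N-1$, over a field $F'$ of characteristic not $2$, with $\ki_1(\psi)=i+1$. Let $F:=F'(t)$ and $\phi:=\psi\perp\langle t\rangle$, which is anisotropic. The field $F(Q)$ is purely transcendental over $F'$. So $\psi$ stays anisotropic over it, and $\ki_1(\phi)=1$.

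If $\phi$ has Witt index at least $2$ over some field, then $\psi$ is isotropic there, so both forms have Witt index at least $i+1$. Over $F'(\psi)(t)$, the Witt index of $\phi$ is exactly $i+1$. Thus $\ki_2(\phi)=i$, and $X_2$ has the same splitting fields as the quadric of $\psi_F$. Now \eqref{KM} gives $\cdim_2(X_2)=N-3-i$. This differs from $2N-5-2i$, so $\phi$ falls under the second case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank2}]
(1) Suppose that $X_2$ is $2$-incompressible. By Theorem~\ref{main}, $2=\kj_k$ for some $k$. By Proposition~\ref{structure}, $J_2(\phi)$ has two elements, so $k\ge2$ by Proposition~\ref{tower}. This means that $\phi$ is anisotropic and $\ki_1=\ki_2=1$. For such a form, Theorem~\ref{values}(1) shows that $\cdim_2(X_2)$ equals $2N-7=\dim X_2$ if $U(Q)$ contains $T(1)$, and equals $N-4$ otherwise.

(2) Assume (iii). Since $N-3$ is odd, Theorem~\ref{values}(2) shows that $U(Q)$ contains $T(1)$. So (i) holds, and (i) clearly implies (ii).

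Now assume that (iii) fails. If $\phi$ is isotropic, the planes through a fixed isotropic vector form a proper closed subset of $X_2$ with an $F(X_2)$-point. If $\phi$ is anisotropic and $\ki_1\ge2$, then $X_2$ has the same splitting fields as $Q$, and $\dim Q<\dim X_2$ because $N\ge6$. If $\phi$ is anisotropic with $\ki_1=1$ and $\ki_2\ge2$, then $\ki_0(\phi_{F(X_2)})>2$, and we use a hyperplane as in the proof of Theorem~\ref{main}. In each case $X_2$ is compressible.
\end{proof}

\section{Examples}

Our first example shows that Theorem~\ref{main} applies to more forms than Theorem~\ref{karp} in every rank $d\ge2$. For $d=2$ it covers all the odd dimensions $N\ge7$ considered in \cite{M09}.

\begin{proposition}\label{ex1}
Let $d\ge2$ and $N\ge3d$. Let $\psi$ be the sum of $N-d$ squares, and let $\phi:=\psi\perp\langle t_1,\ldots,t_d\rangle$ over $F:=\mathbb{R}(t_1,\ldots,t_d)$. Then $X_d$ is $2$-incompressible and has a closed point of degree $2$.
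\end{proposition}

\begin{proof}
The form $\phi$ is anisotropic, and $\psi$ has Witt index at least $d$ over $\mathbb{C}$. This gives the point of degree $2$.

Let $X^\circ\subset X_d$ be the open set of subspaces that meet the space of $\psi$ only in $0$. Such a subspace is a graph. It is given by pairwise orthogonal vectors $v_1,\ldots,v_d$ in the space of $\psi$ with $\psi(v_i)=-t_i$. So $X^\circ$ is the generic fiber of a morphism $S\to\mathbb{A}^d_{\mathbb{R}}$, where $S$ is the variety of $d$-tuples of pairwise orthogonal vectors with $\psi(v_i)\ne0$.

Choosing the vectors one at a time, we build $S$ from a point by passing to vector bundles and open subsets. Hence $\Ch^i(X^\circ)=0$ for $i>0$, and $K:=F(X_d)$ is purely transcendental over $\mathbb{R}$. In particular $\psi_K$ is anisotropic. It follows that $\ki_0(\phi_K)=d$ and, by Springer's theorem, that $X_d\setminus X^\circ$ has no closed point of odd degree over $K$. Every class of positive codimension on $X_d$ is supported on this complement, so it vanishes in $A$. Thus $J=\Sigma$, and Proposition~\ref{structure} applies.
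\end{proof}

The second example shows that Theorem~\ref{rank2}(2) extends neither to odd dimension nor to higher rank.

\begin{proposition}\label{ex2}
Let $2\le d<N/2$, and suppose that $N$ is odd or $d\ge3$. There is an anisotropic form of dimension $N$ with $\ki_1=\cdots=\ki_d=1$ for which $X_d$ is compressible.
\end{proposition}

\begin{proof}
Put $m:=[(N-1)/2]\ge d$ and $F:=\mathbb{Q}(a,b_1,\ldots,b_m,t_1,t_2)$. Let
$$\psi:=\langle1,-a\rangle\otimes\langle b_1,\ldots,b_m\rangle,$$
and let $\phi$ be $\psi\perp\langle t_1\rangle$ or $\psi\perp\langle t_1,t_2\rangle$, whichever has dimension $N$.

Over a rational function field, a diagonal form is anisotropic if its entries are signed monomials whose exponent vectors are distinct modulo $2$. So $\phi$ is anisotropic. For $2e\le m$, adjoining square roots of $-b_1b_2,\ldots,-b_{2e-1}b_{2e}$ gives Witt index exactly $2e$. For $2e<m$, adjoining also a square root of $-b_mt_1$ gives Witt index exactly $2e+1$. Hence $\ki_1=\cdots=\ki_d=1$.

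Let $\sigma$ be the endomorphism of the space of $\psi$ that acts on each binary summand by $(x,y)\mapsto(ay,x)$. Then $\sigma^2=a$, $\psi(\sigma v)=-a\psi(v)$ and $v\perp\sigma v$. So if $v$ is isotropic and is not an eigenvector of $\sigma$, then $v$ and $\sigma v$ span a totally isotropic plane. Let $Y\subset X_d$ be the closure of the set of subspaces that contain such a plane. The subspaces containing a given plane form a variety of dimension $\dim X_d-(2N-2d-3)$. Since $m\le N-d-1$,
$$\dim Y\le(2m-2)+\dim X_d-(2N-2d-3)<\dim X_d .$$

The subform $\psi$ has codimension less than $d$, so it has an isotropic vector $v$ over $K:=F(X_d)$. As $a$ is not a square in $K$, this vector is not an eigenvector of $\sigma$. By Witt's theorem, the plane spanned by $v$ and $\sigma v$ lies in a totally isotropic subspace of $V_K$ of dimension $d$. So $Y$ has a $K$-point.
\end{proof}

\end{document}
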